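\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hmargin=1.2in,vmargin=1.04in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathcal H}
\newcommand{\FF}{\mathcal F}
\DeclareMathOperator{\PGU}{PGU}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\begin{document}
\title[Maximal curves and Hermitian quotients]
{When is every maximal curve a Galois quotient of the Hermitian curve?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\HH_q$ be the Hermitian curve over $\F_{q^2}$. For $q\ne8,9$, we prove
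that every $\F_{q^2}$-maximal curve of genus at least two is a Galois quotient
of $\HH_q$ if and only if $q\le5$. In particular, a maximal curve that is not
such a quotient exists over $\F_{p^2}$ for every prime $p\ge7$. The proof rests
on a classification of the quotients of genus two. In characteristic $p\ge7$,
each of them is one of sixteen curves that do not depend on $q$, apart from at
most three further curves for each of twenty primes $q\le359$. More generally,
for $g\ge2$ and $p>4g+1$, the number of curves of genus $g$ that are Galois
quotients of some Hermitian curve of characteristic $p$ is bounded in terms of
$g$ alone.
\end{abstract}
\maketitle
\raggedbottom

\section{Introduction}
Let $q$ be a power of a prime $p$, and let $K$ be an algebraic closure of
$k=\F_{q^2}$. A smooth projective geometrically irreducible curve of genus $g$
over $k$ is \emph{maximal} when it has $q^2+1+2gq$ rational points. The main
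examples are the Hermitian curve $\HH_q\colon y^q+y=x^{q+1}$ and the curves
$\HH_q/G$ with $G\le\PGU(3,q)$. We call a curve a \emph{quotient of $\HH_q$} if
it is isomorphic over $K$ to some $\HH_q/G$. For maximal curves of genus at
least two, such an isomorphism is automatically defined over $k$
\cite[Lemma~2.2]{MWlarge}. We therefore work over $K$, and equations refer to
smooth projective models.

Maximal curves of sufficiently large genus are quotients of $\HH_q$
\cite{RS,FGT,MWlarge}. We ask for which $q$ this holds in every genus. Garcia
and Stichtenoth showed that it fails for $q=27$ \cite{GS}, and Giulietti and
Korchm\'aros did so for all cubes $q>8$ \cite{GK}. It is now known to fail for
$q=r^n$ in each of the cases
\begin{equation}\label{eq:known}
 r\ge3,\ n\ge3\text{ odd};\qquad r=2,\ n\ge5\text{ odd};\qquad
 r\ge3,\ n\ge4\text{ even},
\end{equation}
by Duursma and Mak \cite{DM}, Giulietti, Montanucci and Zini \cite{GMZ}, and Ma
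and Wang \cite[Corollary~1.3]{MWnew}, respectively. Curves covered by $\HH_q$
without being quotients are constructed in \cite{MWdec,BBTZ}, where $q=p^n$ with
$n\ge3$ odd. The example in \cite{MWdec} has $q=27$ and genus two.

These families omit $q=8$, $q=16$, all primes, and all squares of primes. For
prime $q$ we know of two examples in the literature. Bartoli, Montanucci and
Torres gave one for $q=71$ \cite{BMT}. Beelen, Montanucci and Niemann gave one
for $q=11$, which admits no cover by $\HH_{11}$ at all \cite{BMN}. We answer
the question for all but two values of $q$.

\begin{theorem}\label{thm:main}
Let $q\ne8,9$. Every $\F_{q^2}$-maximal curve of genus at least two is a
quotient of $\HH_q$ if and only if $q\le5$. If $p\ge7$ and $q\ge13$, or if
$q=25$, some maximal curve of genus two is not a quotient. If $q=7$, $11$ or
$16$, some maximal curve of genus three is not a quotient.
\end{theorem}

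We do not decide the cases $q=8,9$. The theorem concerns Galois covers, and we
make no claim about non-Galois covers of our curves by $\HH_q$.

The main step is to list the quotients of genus two. Define $\varphi_j$ by
$\varphi_j(v+v^{-1})=v^j+v^{-j}$. Let $\FF_n$ be the Fermat curve
$x^n+y^n+z^n=0$, and let $\mathcal Q$ be the quintic $x^4y+y^4z+z^4x=0$. The
group $S_3$ permutes the coordinates, $\rho\in S_3$ has order three, and
$\theta=\operatorname{diag}(1,\omega,\omega^2)$ for a primitive cube root of
unity $\omega$.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{rll}
\hline
 & Curve & Condition\\ \hline
1 & $y^2=\varphi_6(w)$ & $q\equiv-1\pmod{12}$\\
2 & $y^2=(w+2)\varphi_5(w)$ & $q\equiv-1\pmod{10}$\\
3 & $y^2=(w^2-4)\varphi_4(w)$ & $q\equiv-1\pmod8$\\
4 & $y^2=\varphi_5(w)$ & $q\equiv11,19\pmod{20}$\\
5 & $y^2=(w+2)\varphi_4(w)$ & $q\equiv9,15\pmod{16}$\\
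6 & $y^2=(w^2-4)\varphi_3(w)$ & $q\equiv7,11\pmod{12}$\\
7 & $y^3=(w-2)^2(w^2+w-1)$ & $q\equiv11,14\pmod{15}$\\
8 & $y^3=(w^2-4)^2(w^2-1)$ & $q\equiv-1\pmod6$\\
9 & $\mathcal Q/\langle\rho\rangle$ & $q^3\equiv-1\pmod{13}$\\
10 & $\FF_5/\langle\rho\rangle$ & $q\equiv-1\pmod5$\\
11 & $\FF_6/\langle\theta,\rho\rangle$ & $q\equiv-1\pmod6$\\
12 & $\FF_8/S_3$ & $q\equiv-1\pmod8$\\
13 & $\FF_{15}/\langle\theta,S_3\rangle$ & $q\equiv-1\pmod{15}$\\ \hline
\end{tabular}
\medskip
\caption{Quotients of genus two.}\label{tab:list}
\end{table}

\begin{theorem}\label{thm:two}
Suppose that $p\ge7$ or $q=25$. Every quotient of $\HH_q$ of genus two is one of
the following.
\begin{enumerate}
\item One of the curves $y^2=x^5+1$, $y^2=x^6+1$ and $y^2=x^5+x$.
\item A curve in Table~\ref{tab:list} whose condition is satisfied by $q$.
\item One of at most three further curves, which can occur only if $q$ is one of
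\begin{gather*}
 17,\ 23,\ 25,\ 29,\ 31,\ 41,\ 43,\ 47,\ 59,\ 71,\ 79,\\
 101,\ 103,\ 127,\ 131,\ 149,\ 211,\ 251,\ 271,\ 311,\ 359.
\end{gather*}
\end{enumerate}
Conversely, every curve in \textup{(2)} is a quotient of $\HH_q$ of genus two.
\end{theorem}

Thus in characteristic $p\ge7$ at most $19$ curves of genus two are quotients of
any Hermitian curve, whereas about $p^3/2880$ are maximal over $\F_{p^2}$. The
same analysis gives a bound in every genus.

\begin{theorem}\label{thm:bounded}
For each $g\ge2$ there is a constant $C(g)$ with the following property. For
every prime $p>4g+1$, at most $C(g)$ isomorphism classes of curves of genus $g$
are quotients of $\HH_q$ for some power $q$ of $p$.
\end{theorem}

The genera of many quotients were computed in
\cite{GSX,CKT,DMZ,MZprim,MZlist}. We use the same division of the subgroups of
$\PGU(3,q)$ as these papers, but we need to control isomorphism classes.
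Section~\ref{sec:point} treats groups fixing a rational point of the plane.
Section~\ref{sec:other} treats the other groups and proves
Theorems~\ref{thm:two} and~\ref{thm:bounded}. In Section~\ref{sec:count} we
compare the list with the number of maximal curves of genus two and prove
Theorem~\ref{thm:main}.

\section{Groups fixing a point}\label{sec:point}

Throughout, $X=\HH_q/G$ has genus $g\ge2$. Several statements assume that
\begin{equation}\label{eq:hyp}
 p>4g+1,\qquad\text{or}\qquad g=2\text{ and either }p=7\text{ or }q=25.
\end{equation}
This implies $p>2g$.

Suppose that $p\ge7$ or $q=25$. By Mitchell's classification
\cite{Mitchell,MZprim}, one of the following holds.
\begin{enumerate}
\item[(A)] $G$ fixes a point of $\HH_q(k)$.
\item[(B)] $G$ fixes a point of $\PP^2(k)$ off $\HH_q$.
\item[(C)] $G$ normalizes a maximal torus $T$ of order $(q+1)^2$ or $q^2-q+1$.
\item[(D)] $G$ is one of the six groups in Table~\ref{tab:prim} below, a group
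$\PSL(2,r)$ or $\PGL(2,r)$ preserving a conic, with $q=r^m$, or a subfield
group $\PSU(3,r)$ or $\PGU(3,r)$, with $q=r^m$ and $m$ odd.
\end{enumerate}

We say that a curve is \emph{of Fermat type} if it is an abelian cover of
$\PP^1$, of degree prime to $p$, with at most three branch points. An
irreducible curve $y^\mu=t^a(t^N-c)^b$ with $p\nmid\mu N$ is of Fermat type, as
it is a Kummer cover of the $t^N$-line. In genus $g\ge2$ such a cover has degree
at most $84(g-1)$, so the number of curves of Fermat type is bounded in terms of
$g$. For $g=2$ the possible ramification indices are $(5,5,5)$, $(2,5,10)$,
$(3,6,6)$, $(2,6,6)$ and $(2,8,8)$, and the curves are those of
Theorem~\ref{thm:two}(1).

\subsection{A point on the curve}
Call a polynomial \emph{quadratic} if it is a $K$-linear combination of $1$,
the $x^{p^i}$ and the $x^{p^i+p^j}$. The next lemma is a form of the quotient
construction of van der Geer and van der Vlugt \cite[Section~13]{GV}.

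\begin{lemma}\label{lem:quad}
Let $p$ be odd and $P$ quadratic. Let $\sigma$ be an automorphism of the curve
$z^p-z=P(x)$ that commutes with $z\mapsto z+1$ and sends $x$ to $x+1$. Then the
quotient by $\sigma$ has an equation $z'^p-z'=P'(x')$, with $x'=x^p-x$ and $P'$
quadratic.
\end{lemma}
\begin{proof}
We have $\sigma z=z+h(x)$, where $h^p-h=P(x+1)-P(x)$ is an additive polynomial
plus a constant. Hence $h=\ell+\gamma$ with $\ell$ additive and $\gamma\in K$.
The function
\[
 z'=z-x\ell(x)+\tfrac12\ell(1)(x^2+x)-\gamma x
\]
is fixed by $\sigma$. So $z'^p-z'$ is quadratic in $x$ and lies in $K[x']$. Write
it as a polynomial of degree at most two in $x$ and the $x'^{p^i}$. As
$1,x,x^2$ are independent over $K[x']$, it equals the part not involving $x$,
which is quadratic in $x'$.
\end{proof}

Let $G$ be as in (A), with $q$ arbitrary. Up to conjugacy,
$G=U\rtimes\langle\delta\rangle$, where $U$ is a $p$-group fixing the point at
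infinity and $\delta(x,y)=(\lambda x,\lambda^{q+1}y)$ with $\lambda\in k^*$ of
order $m$. Let $Z$ be the group of the $q$ translations of $y$, and put
$W=U\cap Z$. The group $U$ translates $x$ by the elements of an additive group
$B$ with $\lambda B=B$, so $m$ divides $|B|-1$. Write
\[
 |W|=q/p^a,\qquad |B|=q/p^b,\qquad d=\gcd(m,q+1),\qquad e=m/d.
\]
By \cite[Theorem~4.4]{GSX},
\begin{equation}\label{eq:borel}
 2g=(p^a-1)(p^b+1-d)/m.
\end{equation}
Since $g$ is a positive integer, $a\ge1$ and $b\ge0$.

\begin{proposition}\label{prop:borel}
Assume \eqref{eq:hyp}. In case \textup{(A)}, $X$ is of Fermat type.
\end{proposition}
\begin{proof}
Put $Y=\HH_q/U$ and $\xi=\prod_{\beta\in B}(x-\beta)$, so that $\delta$
multiplies $\xi$ by $\lambda$. The curve $Y$ is a Galois cover of the $\xi$-line
with group $Z/W$, ramified only at infinity. It is generated by the equations
$z^p-z=P(\xi)$, where $P$ runs through an $\F_p$-space $\mathcal V$ of order
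$p^a$, consisting of polynomials whose exponents are prime to $p$.

Each subcover of degree $p$ is $\HH_q/UW'$, where $W\le W'<Z$ and $[Z:W']=p$.
The curve $\HH_q/W'$ has an equation $z^p-z=cx^{q+1}$. Applying
Lemma~\ref{lem:quad} repeatedly, after scaling the variable, we see that each
$P\in\mathcal V$ is a combination of $\xi$ and the $\xi^{p^i+1}$. By
\eqref{eq:borel} the subcover has genus $(p-1)p^b/2$, so every nonzero $P$ has
degree $p^b+1$. Up to here we have used only that $p$ is odd.

The element $\delta$ acts on $Z/W$, and hence on $\mathcal V$, with order $e$.
As $\lambda^e$ has order $d$, every exponent occurring in $\mathcal V$ is
divisible by $d$. The leading coefficient identifies $\mathcal V$ with a
subgroup $V\subset K$, on which $\delta$ acts by $\kappa=\lambda^{p^b+1}$. Thus
$\kappa$ has order $e$, and
\[
 2g=N(M-1)\quad\text{for the integers}\quad N=\frac{p^a-1}{e},\quad
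 M=\frac{p^b+1}{d}.
\]
If $V$ had dimension at least two over $\F_p(\kappa)$, we would have
$N\ge p+1>2g$. So $V$ is a line over $\F_r$, where $r=p^a$.

Suppose first that $\mathcal V$ consists of monomials. After scaling $\xi$, the
curve $Y$ is $\eta^r-\eta=\xi^{p^b+1}$. After translating $\eta$ by an element
of $\F_r$, we have $\delta(\xi,\eta)=(\lambda\xi,\kappa\eta)$. Then $\delta$
belongs to the Galois group of $Y$ over the $\eta^{r-1}$-line. This is a Kummer
cover with three branch points, so $X$ is of Fermat type.

Suppose next that $b\ge1$ and that a smaller exponent occurs. That exponent is a
multiple of $d$ and is at most $p^{b-1}+1$. Hence $M\ge p$, unless $b=1$, $d=2$
and $M=(p+1)/2$. Since $M-1$ divides $2g$, condition \eqref{eq:hyp} leaves only
$q=25$, $b=1$, $M=3$ and $N=2$. Then $m$ divides $|B|-1=4$, which forces $m=4$
and $a=1$. So $Y$ is $z^5-z=c_1\xi^6+c_0\xi^2$, and we may take $\delta z=-z$.
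In terms of $u=\xi^4$ and $v=z/\xi^2$, the curve $X$ is $v^5u^2-c_1u=v+c_0$.
This double cover of the $v$-line is branched at the solutions of
$v^5=c_1^2/(v+c_0)$. By Lang's theorem they form a projective image of
$\PP^1(\F_5)$. Thus $X$ is $y^2=x^5-x$.

Finally suppose that $b=0$ and that the exponent $1$ occurs. Then $d=1$, the
integer $m$ is odd, and $p^a-1=2gm$. The coefficient of $\xi$ defines a nonzero
additive map $\phi\colon V\to K$ with $\phi(\lambda^2c)=\lambda\phi(c)$. So
$\lambda$ is a root of the minimal polynomial of $\lambda^2$ over $\F_p$, and
$m$ divides $2p^i-1$ for some $i<a$. This gives $p<4g$, and hence $g=2$. Now
$p^a=4m+1\equiv5\pmod8$, so $q=25$ and $a=m=1$. Again $X$ is $y^2=x^5-x$.
\end{proof}

\subsection{A point off the curve}
Over $K$ we may write $\HH_q$ as $z^{q+1}=u^q-u$. The stabilizer of a suitable
point off the curve is a central extension of $\PGL(2,q)$, acting on $u$, by
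the group $C$ of the $q+1$ scalings of $z$.

Let $S\le\PGL(2,q)$ and $K(t)=K(u)^S$. The points of the $t$-line are the
$S$-orbits $O$. Write $n_O$ for the order of the stabilizer of a point of $O$.
Call $O$ \emph{rational} if $O\subset\PP^1(\F_q)$, and put $\epsilon_O=1$ in
this case and $\epsilon_O=0$ otherwise. The following description holds for all
$q$. Ma and Wang give a similar one for another family of maximal curves in
\cite{MWkummer}.

\begin{lemma}\label{lem:kummer}
Let $\mu\mid q+1$. The curves $\HH_q/G$ for which $G$ has image $S$ and
$[C:G\cap C]=\mu$ are exactly the curves $y^\mu=f(t)$ for which the orders
$a_O$ of $f$ satisfy
\begin{equation}\label{eq:kummer}
 n_Oa_O\equiv\epsilon_O\pmod\mu\qquad\text{for all }O.
\end{equation}
\end{lemma}
\begin{proof}
The fixed field $F$ of $G$ is cyclic of degree $\mu$ over $K(t)$, and
$F(u)=K(u,\sqrt[\mu]{u^q-u})$. By Kummer theory, $F=K(t,\sqrt[\mu]f)$ for some
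$f$ such that $f/(u^q-u)$ is a $\mu$th power in $K(u)$. Modulo $\mu$, the divisor
of $u^q-u$ is the sum of the points of $\PP^1(\F_q)$. So the condition on $f$ is
equivalent to \eqref{eq:kummer}. Conversely, such an $f$ defines an intermediate
field of the Galois extension $K(\HH_q)/K(t)$ that is linearly disjoint from
$K(u)$. The corresponding subgroup has the required invariants.
\end{proof}

\begin{remark}
The genus is given by $2g-2=-2\mu+\sum_O(\mu-\gcd(\mu,a_O))$. With Dickson's
list of the groups $S$, this determines all genera in case (B). They were found
in \cite{DMZ} for even $q$ and in \cite{MZlist} for $q\equiv1\pmod4$.
\end{remark}

\begin{proposition}\label{prop:off}
Assume \eqref{eq:hyp}. Let $G$ be as in \textup{(B)}, and suppose that $X$ is
not of Fermat type.
\begin{enumerate}
\item Either $q<120(g+1)$, or $X$ belongs to a set of curves that depends only
on $p$ and $g$ and has size bounded in terms of $g$.
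\item If $g=2$, then either $X$ is in rows $1$--$8$ of Table~\ref{tab:list} and
$q$ satisfies the condition there, or $q$ appears in the array
\begin{equation}\label{eq:poly}
\begin{array}{c|lll}
 &S=A_4&S=S_4&S=A_5\\ \hline
\mu=2&43,59,71&79,103^*,127&211,251,271,311,359\\
\mu=3&17^*,23,29^*&41,59&101,131,149\\
\mu=4& &31&
\end{array}
\end{equation}
A starred entry gives at most two curves, and any other entry at most one.
\end{enumerate}
Each curve in rows $1$--$8$ is a quotient of $\HH_q$ when its condition holds.
\end{proposition}
\begin{proof}
The cover of the $t$-line by $X$ is totally ramified at every rational orbit,
and it has between $4$ and $2g+2$ branch points. If $g=2$, the Hurwitz formula
and $\sum a_O=0$ show that the nonzero residues $a_O$ are
\begin{equation}\label{eq:types}
 (1,1,1,1,1,1)\bmod2,\qquad(1,1,2,2)\bmod3,\qquad\text{or}\qquad(1,3,2,2)\bmod4.
\end{equation}
We go through Dickson's list. If $S$ fixes a point of $\PP^1(\F_q)$, then
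Proposition~\ref{prop:borel} applies. If $S$ lies in a cyclic group of order
$q+1$, then $X$ has an equation $y^\mu=t^a(t^N-1)$. Both cases give curves of
Fermat type.

Let $S$ be $\PSL(2,r)$ or $\PGL(2,r)$, with $q=r^m$. Its short orbits are
$\PP^1(\F_r)$ and $\F_{r^2}\setminus\F_r$. Put them at $t=0,\infty$. If
$m\ge4$, there are at least $r+2>2g+2$ rational orbits, which is impossible. If
$m\le3$, the remaining rational points form at most one orbit of $\PGL(2,r)$.
Then $X$ is $y^\mu=t^a(t^N-c)^b$ with $N\le2$, which is of Fermat type.

Let $S$ be dihedral of order $2s$, where $s\mid q-\varepsilon$ and
$\varepsilon=\pm1$. Choose a coordinate $x$ in which $S$ consists of the maps
$x\mapsto\zeta x^{\pm1}$ with $\zeta^s=1$. Put $v=x^s$, $w=v+v^{-1}$ and
$N=(q-\varepsilon)/s$. The short orbits are $w=\infty,2,-2$, with $n_O=s,2,2$.
The first is rational exactly when $\varepsilon=1$. The other rational points
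are given by $v^N=c$, where $c=\pm1$, and we may take $c=1$ if $N$ is odd.
Hence $X$ has an equation
\[
 y^\mu=(w-2)^{a_+}(w+2)^{a_-}h(w),
\]
where $h$ has simple roots at the values $v+v^{-1}$ with $v^N=c$ and
$v\ne\pm1$. Both $N$ and $\mu$ are bounded in terms of $g$, as required in (1).

Now let $g=2$. If $\mu$ is even, \eqref{eq:kummer} shows that $w=\pm2$ are not
rational. So $N=2j$ and $h=\varphi_j$. For $\mu=4$, \eqref{eq:types} leaves only
$y^4=w(w^2-4)^2$, which is of Fermat type. For $\mu=2$ the right side has degree
five or six, giving rows 1--6. At $w=\infty$, condition \eqref{eq:kummer} reads
$q\equiv-1\pmod{2j}$ in degree six and $q\equiv-1,2j+1\pmod{4j}$ in degree five.
For $\mu=3$, the exponent at $w=\pm2$ is $2$ if that orbit is rational and $0$
otherwise. Then \eqref{eq:types} forces $c=1$ and $N\in\{4,5,6\}$. The value
$N=4$ gives $y^3=w(w^2-4)^2$, of Fermat type. The values $5$ and $6$ give rows 7
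and 8, whose conditions combine $3\mid q+1$ with \eqref{eq:kummer} at infinity.
Lemma~\ref{lem:kummer} also gives the converse for rows 1--8.

Finally let $S$ be $A_4$, $S_4$ or $A_5$, of order prime to $p$. It is unique up
to conjugacy in $\PGL(2,q)$. Its three short orbits have $n_O=2,3,n$, with
$n=3,4,5$ respectively. If $r_0$ rational orbits are regular, then
\[
 q+1=|S|\,(r_0+\epsilon_1/2+\epsilon_2/3+\epsilon_3/n)\le60(2g+2),
\]
where the $\epsilon_i$ belong to the short orbits and $\epsilon_2=\epsilon_3$
for $A_4$. This completes (1). For $g=2$, conditions \eqref{eq:kummer} and
\eqref{eq:types} give the following, with all unmentioned $\epsilon_i$ zero.
\[
\begin{array}{lll}
\mu=2:&A_4:&r_0+\epsilon_2+\epsilon_3\in\{5,6\},\\
      &S_4:&r_0+\epsilon_2\in\{4,5,6\},\\
      &A_5:&r_0+\epsilon_2+\epsilon_3\in\{5,6\};\\
\mu=3:&A_4:&(r_0,\epsilon_1)=(1,1),(2,0),(2,1),\\
      &S_4:&(r_0,\epsilon_1,\epsilon_3)=(1,1,1),(2,1,0),\\
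      &A_5:&(r_0,\epsilon_1,\epsilon_3)=(1,1,1),(2,0,1),(2,1,0),(2,1,1);\\
\mu=4:&S_4:&r_0=\epsilon_2=1.
\end{array}
\]
The resulting prime powers are those in \eqref{eq:poly}. The exponents are
uniquely determined, except that the starred entries allow two choices.
\end{proof}

\section{Groups fixing no point}\label{sec:other}

For $p\ge5$, the Hurwitz formula reads
\begin{equation}\label{eq:hurwitz}
 (q+1)(q-2)=|G|(2g-2)+\sum_{1\ne\sigma\in G}i(\sigma),
\end{equation}
with the following contributions \cite[Theorem~2.7]{MZree}. A homology has
$i=q+1$ and an elation has $i=q+2$. Any other element of order $p$ has $i=2$,
and an element whose order is a proper multiple of $p$ has $i=1$. Each remaining
element is represented by a unitary matrix with three distinct eigenvalues, and
$i$ is the number of eigenvalues $\lambda$ with $\lambda^{q+1}\ne1$.

\subsection{Normalizers of tori}
Let $G$ be as in (C) and put $A=G\cap T$. The cover $\HH_q\to\HH_q/T=\PP^1$ has
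three branch points, and $G/A\le S_3$ permutes them. If $3\nmid|G/A|$, then
either $G\le T$ and $X$ is of Fermat type, or we are in case (B).

Assume that $G/A$ is $C_3$ or $S_3$. Let $R=\Z[\omega]$ be the ring of
Eisenstein integers, acting on $T$ through the rotation of order three. Then
$T/A\cong R/I$ for an ideal $I$, and the inertia groups are generated by
$1,\omega,\omega^2$. Write $I=cI'$, where $c$ is a positive integer and $R/I'$
is cyclic of order $n\in\{1,3,7,13,19,21,\dots\}$. According to the type of
$T$, we have
\begin{equation}\label{eq:div}
 cn\mid q+1,\qquad\text{or}\qquad c=1\text{ and }n\mid q^2-q+1.
\end{equation}

\begin{lemma}\label{lem:torus}
Let $p\ge5$.
\begin{enumerate}
\item If $G/A=C_3$, then $c(cn-3)=6(g-1)+2f$ with $0\le f\le3$. Each ideal $I$
gives at most three curves, and only one if $3\nmid cn$. If $3\mid cn$ and
$|T|=(q+1)^2$, then either $G$ is conjugate to $A\langle\rho\rangle$ and $f=0$,
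or $f=3$. For $n\in\{1,3\}$ the case $f=3$ gives only one curve.
\item If $G/A=S_3$, then $n\in\{1,3\}$, $cn\mid q+1$, and $X$ is $\FF_c/S_3$ or
$\FF_{3c}/\langle\theta,S_3\rangle$, respectively. Moreover
$12(g-1)\le c(cn-3n-3)\le12g$.
\end{enumerate}
\end{lemma}
\begin{proof}
The cover $Y=\HH_q/A\to\PP^1$ is determined by $I$. It has degree $c^2n$ and
ramification indices $cn$, so $2g(Y)-2=c(cn-3)$. Let $\sigma A\in G/A$ have
order three. By Burnside's lemma, its number $f$ of fixed points on $Y$ is the
average of $i$ over the coset $\sigma A$. Each element of this coset permutes
the vertices of a triangle cyclically, so it has three distinct eigenvalues.
Hence $f\le3$, and the Hurwitz formula gives the equation in (1).

Up to conjugacy, the lifts of the rotation to $Y$ are classified by
$H^1(C_3,R/I)=R/(I,1-\omega)$, which has order $\gcd(3,cn)$. Suppose that this
order is three and that $T$ is the diagonal torus of $\FF_{q+1}$. The class is
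then the determinant of $\sigma$ modulo cubes of $(q+1)$st roots of unity. The
eigenvalues of $\sigma$ are the cube roots of its determinant. So $f=0$ for the
trivial class and $f=3$ for the other two. If $n\in\{1,3\}$, a transposition
normalizes $A$ and interchanges the groups belonging to these two classes.

In (2), $T$ is the diagonal torus, and a transposition $\tau$ acts on $R$ by
complex conjugation. Thus $I=\bar I$ and $n\in\{1,3\}$. The $2$-part of $R/I$
is an induced $\langle\tau\rangle$-module, and $\tau$ acts on $H^1(C_3,R/I)$ by
$-1$. Hence $H^1(S_3,R/I)=0$, and $G$ is conjugate to $AS_3$. This identifies
$X$. On $\PP^1$, the involution $\tau$ fixes one unramified point and one branch
point. Above the first it fixes $|(R/I)^\tau|=cn$ points of $Y$. Above the
second it fixes at most two, because it acts on the cyclic group $R/(I+\Z)$ by
$-1$. The Hurwitz formula for $Y\to X$ now gives the inequalities.
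\end{proof}

For $g=2$, part (1) allows only $(c,n)=(1,13)$, $(5,1)$ and $(2,3)$, the last
with $f=0$. Part (2) allows only $(8,1)$ and $(5,3)$. The two ideals of norm $13$
are interchanged by a transposition of the branch points, and both give
$Y=\mathcal Q$. We obtain rows 9--13 of Table~\ref{tab:list}, with the
conditions supplied by \eqref{eq:div}. Conversely, the groups exist under these
conditions, and the formulas in the lemma force $g=2$.

\subsection{Primitive groups}
In Table~\ref{tab:prim}, $H_{36}<H_{72}\triangleleft H_{216}$ are the Hessian
groups, $\nu$ is the number of homologies, and $\Delta$ is the sum of
$i(\sigma)$ over the other nonidentity elements (compare \cite{MZprim}). We put
$\alpha_j=1$ if $q\equiv1\pmod j$ and $\beta_j=1$ if $q\not\equiv-1\pmod j$.
Otherwise these symbols are zero. Equation \eqref{eq:hurwitz} becomes
\begin{equation}\label{eq:prim}
 |G|(2g-2)=(q+1)(q-2-\nu)-\Delta.
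\end{equation}
The last column lists the admissible solutions with $g=2$ and $p\ge7$.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{llrlc}
\hline
$G$ & Existence & $\nu$ & $\Delta$ & $q$\\ \hline
$A_5$ & $q\equiv\pm1\pmod5$ & 15 & $40\alpha_3+48\alpha_5$ & none\\
$H_{36}$ & $q\equiv-1\pmod3$ & 9 & $36\alpha_4$ & 17\\
$H_{72}$ & $q\equiv-1\pmod3$ & 9 & $108\alpha_4$ & none\\
$H_{216}$ & $q\equiv-1\pmod3$ & 33 & $108\alpha_4+144\beta_9$ & 47\\
$\PSL(2,7)$ & $q\equiv3,5,6\pmod7$ & 21 & $112\alpha_3+84\alpha_4+144\beta_7$ & none\\
$A_6$ & $q\equiv11,14\pmod{15}$ & 45 & $180\alpha_4+288\alpha_5$ & 59\\ \hline
\end{tabular}
\medskip
\caption{Primitive groups of order prime to $p$.}\label{tab:prim}
\end{table}

\begin{lemma}\label{lem:lie}
Let $G$ be a group in \textup{(D)} of order divisible by $p$. Then
$g\ge(p-1)/2$, and $g=2$ only for $q=25$ and $G=\PSL(2,5)$.
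\end{lemma}
\begin{proof}
Since $g\ge2$, we have $2|G|\le(q+1)(q-2)$. This excludes $m=1$ for the groups
preserving a conic, and $m\le3$ for the unitary groups.

Suppose that $G$ preserves a conic and has $\nu$ involutions. These are
homologies. Every other nonidentity element has $i\le2$, with equality if $m$ is
even. So \eqref{eq:hurwitz} gives $2g|G|\ge(q-1)(q-\nu)$, with equality for
$m=2$. We have $\nu=r^2$ for $\PGL(2,r)$ and $\nu=r(r\pm1)/2$ for $\PSL(2,r)$.
For $m=2$ this gives $g=0$ and $2g=r\mp1$, respectively. For $m\ge3$ it gives
$2g\ge r^3-r^2$.

Suppose that $G$ is unitary and contains $\nu$ homologies and elations. We
compare \eqref{eq:hurwitz} with the same formula for the rational curve
$\HH_r/G$. In passing from $r$ to $q$, the contribution of each homology or
elation grows by $q-r$. No other contribution grows, and none changes if $m=5$.
Indeed, $\lambda\mapsto\lambda^{-q}$ is the $m$th power of the permutation
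$\lambda\mapsto\lambda^{-r}$ of the three eigenvalues. Thus
\[
 2g|G|\ge(q-r)(q+r-1-\nu),
\]
with equality for $m=5$. For $\PGU(3,r)$ we have $\nu=r^5+r-1$. When $\PSU(3,r)$
has index three, its $\nu$ is smaller by $\frac23r^2(r^3+1)$. So $m=5$ gives
$g=0$ or $g=r^2+1$, and $m\ge7$ gives $2g>r^5$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:two} and~\ref{thm:bounded}]
Let $g=2$. By Propositions~\ref{prop:borel} and~\ref{prop:off} and
Lemmas~\ref{lem:torus} and~\ref{lem:lie}, a quotient outside parts (1) and (2)
of Theorem~\ref{thm:two} comes from \eqref{eq:poly}, or from $H_{36}$,
$\PSL(2,5)$, $H_{216}$ or $A_6$ with $q=17$, $25$, $47$ or $59$. Each of these
four groups is unique up to conjugacy in $\PGL(3,K)$ and has trivial
centralizer. It is therefore unique up to conjugacy in $\PGU(3,q)$. Hence no $q$
gives more than three further curves. The converse was proved above.

Let $p>4g+1$. Lemma~\ref{lem:lie} excludes the primitive groups of order
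divisible by $p$. In the other primitive cases, \eqref{eq:prim} bounds $q$ in
terms of $g$. Lemma~\ref{lem:torus} bounds $c$ and $n$, and hence the number of
curves in case (C). Cases (A) and (B) are covered by
Propositions~\ref{prop:borel} and~\ref{prop:off}(1). Since a bound on $q$ bounds
the number of subgroups, Theorem~\ref{thm:bounded} follows.
\end{proof}

\section{Maximal curves that are not quotients}\label{sec:count}

For $p\le5$ and $q\ge27$, Theorem~\ref{thm:main} is contained in the results
quoted in \eqref{eq:known}. We treat all the other values.

\subsection{Counting curves of genus two}
A curve is \emph{superspecial} if its Jacobian is isomorphic over $K$ to a
product of supersingular elliptic curves. Every $\F_{p^2}$-maximal curve is
superspecial, and every superspecial curve has a model over $\F_{p^2}$ with
Frobenius $\pm p$ \cite{Ekedahl}. In genus two, the quadratic twist changes this
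sign. So each superspecial curve of genus two has a maximal model over every
$\F_{q^2}$ of characteristic $p$.

For $p\ge7$, the number of these curves is \cite{IKO}
\[
 s(p)=\frac{p^3+24p^2+141p-166}{2880}
 -\frac{1-\bigl(\frac{-1}p\bigr)}{32}+\frac{1-\bigl(\frac{-2}p\bigr)}8
 +\frac{1-\bigl(\frac{-3}p\bigr)}{18}+c_p,
\]
where $c_p=4/5$ if $p\equiv4\pmod5$ and $c_p=0$ otherwise. The three curves in
Theorem~\ref{thm:two}(1) are superspecial exactly when $p\equiv4\pmod5$,
$p\equiv5\pmod6$ and $p\equiv5,7\pmod8$, respectively. For $p=5$ the only
superspecial curve of genus two is $y^2=x^5+x$.

\begin{lemma}\label{lem:MB}
Let $p\ge5$. There are at least $(q^2-p^2)/\gamma$ maximal curves of genus two
over $\F_{q^2}$ that are not superspecial, where $\gamma=120$ for $p=5$ and
$\gamma=60$ for $p\ge7$.
\end{lemma}
\begin{proof}
Let $E/\F_{p^2}$ be an elliptic curve with Frobenius $-p$. Choose a polarization
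of $E^2$ with kernel $\alpha_p^2$. Like every endomorphism of $E^2$, it is
defined over $\F_{p^2}$. The quotients by the subgroups $\alpha_p$ form
Moret-Bailly's family of principally polarized surfaces $A_t$, $t\in\PP^1$
\cite{MB}. For $t\notin\PP^1(\F_{p^2})$, the surface $A_t$ is not superspecial,
so it is a Jacobian. Among these parameters, the isomorphism classes are the
orbits of a subgroup of $\PGL(2,K)$ that embeds in $S_6$ \cite{KO}. Such a group
has order at most $\gamma$. If $t\in\PP^1(k)$, then $A_t$ is defined over $k$
with Frobenius $\pm q$. So the curve or its quadratic twist is maximal.
\end{proof}

If $p\ge7$ and $q>p$, the lemma gives at least $39$ maximal curves, while
Theorem~\ref{thm:two} allows at most $16$ quotients. If $q=25$, there are at
least six maximal curves, counting the superspecial one. There are at most five
quotients: two of Fermat type, rows 5 and 9, and $\HH_{25}/\PSL(2,5)$. If
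$q=p\ge31$, then $s(p)\ge20$, while there are at most $19$ quotients.

For four smaller primes the comparison is as follows.
\[
\begin{array}{c|cccc}
p&s(p)&\text{Fermat type}&\text{rows of Table~\ref{tab:list}}&\text{further curves}\\ \hline
13&3&1&\text{none}&0\\
19&7&1&2,4,6,10&0\\
23&10&2&1,3,6,8,9,11,12&\le1\\
29&18&3&2,7,8,10,11,13&\le2
\end{array}
\]
This settles $p=13,19,29$. For $p=23$, two of the ten candidates coincide. The
substitution $x=(1+t)/(1-t)$ turns $y^2=x^6-1$ into $y^2=t(t^2+3)(t^2+\frac13)$,
and row 6 is $y^2=w(w^2-4)(w^2-3)$. As $4/3\equiv9\pmod{23}$, these curves differ
by a scaling.

\subsection{The remaining fields}\leavevmode

\smallskip
\noindent\emph{The case $q=17$.} Let $X_0$ be $y^2=f(x)=x^5+ax^3+x$ with $a^2=5$.
The entries of its Cartier--Manin matrix are the coefficients of
$x^{15},x^{16},x^{32},x^{33}$ in $f^8$. Two vanish by parity, and the other two
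equal $70a^4+168a^2+28=17\cdot154$. So $X_0$ is superspecial. Since
$a^2\ne0,100/9$, its automorphism group is dihedral of order eight \cite{CQ}.
Hence any elliptic involution can be written as $x\mapsto-x$ on a model
$y^2=x^6+mx^4+mx^2+1$, and $m\ne0$. The quotient has
$j=256m^3/(m+1)\ne0$.

It now suffices to show that every quotient of $\HH_{17}$ of genus two has
either an automorphism of order three or a map of degree two to an elliptic
curve with $j=0$. The first alternative holds for $y^2=x^6+1$, for row 8 and for
the curves from \eqref{eq:poly}. It holds for row 11 because
$\operatorname{diag}(1,1,\omega)$ normalizes $\langle\theta,\rho\rangle$.

By \eqref{eq:prim}, $\HH_{17}/H_{72}$ has genus one and $\HH_{17}/H_{216}$ has
genus zero. So the former has $j=0$, and $\HH_{17}/H_{36}$ is a double cover of
it.

Row 9 remains. Let $1,b,c$ be the elementary symmetric functions of $x,y,z$. The
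product of $x^4y+y^4z+z^4x$ and $xy^4+yz^4+zx^4$ is
\[
 (13b^2-16b+7)c^2-(12b^3-14b^2+7b-1)c+b^5.
\]
Its discriminant in $c$ is $(1-b)^2(1-12b+52b^2-104b^3+104b^4-52b^5)$. In terms
of $u=1/b$, the curve $\mathcal Q/\langle\rho\rangle$ in characteristic $17$ is
therefore
\[
 y^2=u(u-7)(u^2-u+2)(u^2-4u-6).
\]
Putting $u=(11t-4)/(t-1)$ gives $y^2=t^6+3t^4+t^2+2$. This is a double cover of
$y^2=2v^3+v^2+3v+1$, which has $j=0$. Thus $X_0$ is not a quotient of $\HH_{17}$.

\smallskip
\noindent\emph{The cases $q=7,11$.} Let $X=\HH_q/G$ be a plane quartic that is
not a cyclic cover of $\PP^1$. Case (B) is excluded by Lemma~\ref{lem:kummer}.
In case (A), either $B=0$ and $G$ is as in (B), or $(a,b)=(1,0)$. In the latter
case the curve $Y$ in the proof of Proposition~\ref{prop:borel} is
hyperelliptic, so it cannot cover $X$. Case (D) is excluded because
$4|G|\le108$. Subgroups of the cyclic torus give cyclic covers of $\PP^1$.

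Hence Lemma~\ref{lem:torus} applies. With $g=3$, it allows
$(c,n)=(1,19)$, $(1,21)$, $(3,3)$, $(6,1)$ in part (1), and $(9,1)$, $(6,3)$ in
part (2). By \eqref{eq:div}, none occurs for $q=7$. For $q=11$ only $(6,1)$
occurs, with $f=3$, and it gives one curve.

Now consider the smooth quartics
\[
 Q_t\colon\ x^4+y^4+z^4+t(x^2y^2+y^2z^2+z^2x^2)=0
\]
with $(p,t)=(7,4)$, $(11,4)$ or $(11,8)$. The Jacobian of $Q_t$ is isogenous over
$\F_p$ to the cube of the Jacobian of
$y^2=(t^2-4)x^4+(2t^2-4t)x^2+t^2-4$. In each case this curve of genus one has
$p+1$ points over $\F_p$, so $Q_t$ is maximal over $\F_{p^2}$.

A smooth quartic in characteristic $p\ge7$ has no automorphism of order $p$, so
the classification of automorphism groups in characteristic zero applies
\cite[Section~6.5]{Dolgachev}. It shows that the group of $Q_t$ is $S_4$, since
$t(t^2+3t+18)\ne0$. Every element of this group fixes a nonzero regular
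differential, so $Q_t$ is not a cyclic cover of $\PP^1$. The group is also its
own normalizer in $\PGL(3,K)$, so $Q_4\not\cong Q_8$ for $p=11$. Thus $Q_4$ is
not a quotient of $\HH_7$, and at least one of $Q_4,Q_8$ is not a quotient of
$\HH_{11}$.

\smallskip
\noindent\emph{The case $q=16$.} Nart and Ritzenthaler proved that a maximal
curve of genus three exists over $\F_{256}$ \cite{NR}. We show that no
$\HH_{16}/G$ has genus three.

Otherwise $1<|G|\le59$ by the Hurwitz formula. So $G$ has a nontrivial normal
subgroup $P$ that is a $2$-group or has order $3$, $5$ or $17$. A $2$-group
fixes a unique point of $\HH_{16}$, which puts us in case (A). A group of order
$3$ or $5$ fixes a unique point off the curve, and a group of homologies has a
unique center. Any other $P$ of order $17$ fixes exactly three points, all off
the curve. No element of $G$ permutes these cyclically, since it would induce an
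automorphism of $P$ of order three. So for odd $|P|$ we are in case (B). There
$\mu=17$, and $8$ divides the genus.

In case (A) we have $d=1$, since $d=17$ gives genus zero. Then \eqref{eq:borel}
forces $b=1$. Hence $|B|=8$, $m=1$ and $|W|=4$. An element of $U$ translating $x$
by $\beta$ has as its square the translation of $y$ by $\beta^{17}$. So the norm
from $k$ to $\F_{16}$ maps $B$ into $W$.

The polar form of the norm gives a map $\bigwedge^2B\to W$. It has a nonzero
kernel, and every element of $\bigwedge^2B$ is decomposable. After scaling, we
may therefore assume that $B$ has a basis $1,c,w$ with $c\in\F_{16}$. The norm is
injective on $\F_{16}$, so $w\notin\F_{16}$ and $W=\langle1,c^2\rangle$. Put
$\tau=w+w^{16}\ne0$. The polar form gives $W=\langle\tau,c\tau\rangle$. Hence
$c^2$ is a fractional linear function of $c$ over $\F_2$. So $c$ has degree at
most three, and $c\in\F_4$. Then $W=\F_4$ contains the trace and the norm of
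$w$. This gives $w\in\F_{16}$, a contradiction.

\smallskip
\noindent\emph{The cases $q\le5$.} A maximal curve other than $\HH_q$ has genus
at most $(q-1)^2/4$ \cite{FT,RS}. This settles $q=2,3$. For $q=4$, a maximal
curve of genus two is $y^2+y=x^5$ \cite{AT}. For $q=5$, one of genus four is
$y^5+y=x^3$ \cite{FGT}, and one of genus two is superspecial and hence is
$y^5+y=x^2$. All three are quotients.

The quotient of $\HH_5$ by the subgroup of order three of the torus of order $21$
is the Klein quartic. The mass of the principally polarized superspecial
threefolds in characteristic five is $403/90720$ \cite{Ekedahl}. The two
decomposable ones and the Jacobian of the Klein quartic contribute
\[
 \frac1{1296}+\frac1{1440}+\frac1{336}=\frac{403}{90720}.
\]
So there is no other maximal curve of genus three over $\F_{25}$. This completes
the proof of Theorem~\ref{thm:main}.\qed

\section*{Declaration of AI use}
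This manuscript was written by an AI system. Its computations were carried out
without computer algebra.

\begin{thebibliography}{99}
\bibitem{AT} M. Abd\'on and F. Torres, On maximal curves in characteristic two,
\emph{Manuscripta Math.} 99 (1999).
\bibitem{BBTZ} D. Bartoli, H. Borges, M. Timpanella and G. Zini, Maximal curves
with trivial automorphism group, arXiv:2610.35788.
\bibitem{BMT} D. Bartoli, M. Montanucci and F. Torres, $\F_{p^2}$-maximal curves
with many automorphisms are Galois-covered by the Hermitian curve,
\emph{Adv. Geom.} 21 (2021).
\bibitem{BMN} P. Beelen, M. Montanucci and J. Niemann, A maximal function field
of genus $17$ over $\F_{11^2}$, arXiv:2609.11679.
\bibitem{CQ} G. Cardona and J. Quer, Curves of genus $2$ with group of
automorphisms isomorphic to $D_8$ or $D_{12}$, \emph{Trans. Amer. Math. Soc.}
359 (2007).
\bibitem{CKT} A. Cossidente, G. Korchm\'aros and F. Torres, Curves of large genus
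covered by the Hermitian curve, \emph{Comm. Algebra} 28 (2000).
\bibitem{DMZ} F. Dalla Volta, M. Montanucci and G. Zini, On the classification
problem for the genera of quotients of the Hermitian curve,
\emph{Comm. Algebra} 47 (2019).
\bibitem{Dolgachev} I. Dolgachev, \emph{Classical algebraic geometry},
Cambridge University Press, 2012.
\bibitem{DM} I. Duursma and K.-H. Mak, On maximal curves which are not Galois
subcovers of the Hermitian curve, \emph{Bull. Braz. Math. Soc.} 43 (2012).
\bibitem{Ekedahl} T. Ekedahl, On supersingular curves and abelian varieties,
\emph{Math. Scand.} 60 (1987).
\bibitem{FGT} R. Fuhrmann, A. Garcia and F. Torres, On maximal curves,
\emph{J. Number Theory} 67 (1997).
\bibitem{FT} R. Fuhrmann and F. Torres, The genus of curves over finite fields
with many rational points, \emph{Manuscripta Math.} 89 (1996).
\bibitem{GS} A. Garcia and H. Stichtenoth, A maximal curve which is not a Galois
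subcover of the Hermitian curve, \emph{Bull. Braz. Math. Soc.} 37 (2006).
\bibitem{GSX} A. Garcia, H. Stichtenoth and C. Xing, On subfields of the
Hermitian function field, \emph{Compositio Math.} 120 (2000).
\bibitem{GV} G. van der Geer and M. van der Vlugt, Reed--Muller codes and
supersingular curves I, \emph{Compositio Math.} 84 (1992).
\bibitem{GK} M. Giulietti and G. Korchm\'aros, A new family of maximal curves
over a finite field, \emph{Math. Ann.} 343 (2009).
\bibitem{GMZ} M. Giulietti, M. Montanucci and G. Zini, On maximal curves that are
not quotients of the Hermitian curve, \emph{Finite Fields Appl.} 41 (2016).
\bibitem{IKO} T. Ibukiyama, T. Katsura and F. Oort, Supersingular curves of genus
two and class numbers, \emph{Compositio Math.} 57 (1986).
\bibitem{KO} T. Katsura and F. Oort, Families of supersingular abelian surfaces,
\emph{Compositio Math.} 62 (1987).
\bibitem{MWdec} L. Ma and Y. Wang, Explicit equations of Galois subfields of
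Hermitian function fields with respect to decomposition groups, arXiv:2609.19095.
\bibitem{MWnew} L. Ma and Y. Wang, New maximal elements among maximal curves,
arXiv:2609.19546.
\bibitem{MWkummer} L. Ma and Y. Wang, Kummer equations and genera of all Galois
quotients of a family of maximal curves, arXiv:2612.14973.
\bibitem{MWlarge} L. Ma and Y. Wang, Maximal curves of large genus or with many
automorphisms, arXiv:2612.22937.
\bibitem{Mitchell} H. H. Mitchell, Determination of the ordinary and modular
ternary linear groups, \emph{Trans. Amer. Math. Soc.} 12 (1911).
\bibitem{MZree} M. Montanucci and G. Zini, Some Ree and Suzuki curves are not
Galois covered by the Hermitian curve, \emph{Finite Fields Appl.} 48 (2017).
\bibitem{MZprim} M. Montanucci and G. Zini, Quotients of the Hermitian curve from
subgroups of $\PGU(3,q)$ without fixed points or triangles,
\emph{J. Algebraic Combin.} 52 (2020).
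\bibitem{MZlist} M. Montanucci and G. Zini, The complete list of genera of
quotients of the $\F_{q^2}$-maximal Hermitian curve for $q\equiv1\pmod4$,
\emph{J. Algebra} 550 (2020).
\bibitem{MB} L. Moret-Bailly, Familles de courbes et de vari\'et\'es ab\'eliennes
sur $\PP^1$, \emph{Ast\'erisque} 86 (1981).
\bibitem{NR} E. Nart and C. Ritzenthaler, Jacobians in isogeny classes of
supersingular abelian threefolds in characteristic $2$,
\emph{Finite Fields Appl.} 14 (2008).
\bibitem{RS} H.-G. R\"uck and H. Stichtenoth, A characterization of Hermitian
function fields over finite fields, \emph{J. Reine Angew. Math.} 457 (1994).
\end{thebibliography}
\end{document}
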